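\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\MP}{\mathit{MP}}
\newcommand{\val}{\mathit{val}}
\newcommand{\Win}{\mathit{Win}}
\newcommand{\attr}{\mathit{Attr}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\head}[1]{\par\smallskip\noindent\emph{#1}}

\title{Simpler Algorithms for Mean-Payoff Parity Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a mean-payoff parity game, one player must satisfy a parity condition while keeping the
long-run average weight high. For games with $n$ vertices, $m$ edges, $d\ge2$ priorities and
integer weights of absolute value at most $W$, Chatterjee, Henzinger and Svozil solved the
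\emph{threshold} problem in time $\O(n^{d-1}mW)$ and the \emph{value} problem in time
$\O(n^{d}mW\log(nW))$. Their proof combines a decremental algorithm for the B\"uchi case, a
different algorithm for the coB\"uchi case, and a recursion over the priorities. We give a
simpler proof of both bounds. A single construction turns the game, for every $d$, into one
ordinary mean-payoff game: a register stores the least priority seen, and the opponent may
reset it. The largest weights of this game all have the same sign, and we show that such
weights do not affect the time needed to solve it. The only result used without proof is the
memoryless determinacy of mean-payoff games. The construction is also a polynomial-time
many-one reduction from mean-payoff parity games to mean-payoff games.
\end{abstract}

\section{Introduction}

\noindent\emph{Graph games.}
Two players move a token forever along the edges of a finite graph, and the owner of the
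current vertex picks the next edge. In reactive synthesis, player~1 is the system and
player~2 is its environment.

\head{Mean-payoff parity objectives.}
A parity objective expresses correctness: the least priority that recurs must be even. A
mean-payoff objective expresses performance through the long-run average of the edge
weights. In a mean-payoff parity game, player~1 is responsible for both.

\head{Threshold and value problems.}
The threshold problem asks from which vertices player~1 can satisfy the parity objective
with mean payoff at least a given number. The value problem asks, for every vertex, for the
best such number.

\head{Previous results.}
These games were introduced in~\cite{CHJ05}, where player~1 was shown to need infinite memory
in general. Improving on~\cite{CD12,BMOU11}, Chatterjee, Henzinger and Svozil~\cite{CHS17}
obtained the bounds $\O(n^{d-1}mW)$ and $\O(n^dmW\log(nW))$ for the two problems. For $d=2$
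the first bound equals that of Brim et al.~\cite{BCDGR11} for mean-payoff games alone. The
threshold algorithm of~\cite{CHS17} has three parts. B\"uchi games are solved by maintaining a
progress measure under deletions. CoB\"uchi games are solved by repeatedly finding small
winning sets in changing subgames. More priorities are handled by an attractor recursion,
whose correctness proof assembles strategies inductively.

\head{Contributions.}
We prove the same two bounds (Theorems~\ref{thm:threshold} and~\ref{thm:value}) for all
$d\ge2$, with constants independent of $d$. The proof needs no decremental algorithm, no
separate B\"uchi and coB\"uchi algorithms, and no recursion over the priorities. It assumes
nothing about mean-payoff parity games. Table~\ref{tab:compare} compares the two proofs.

\head{Technical contributions.}
The threshold bound follows from two statements.
\begin{enumerate}
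\item A mean-payoff game can be solved in time $\O(nmU)$ if its weights are bounded by $U$ on
\emph{one} side, whichever side that is (Section~\ref{sec:onesided}). The algorithm is the
lifting procedure of~\cite{BCDGR11} with the doubling trick of~\cite{CHS17}. What we add is the
observation that a one-sided bound suffices.
\item A mean-payoff parity game is equivalent to one mean-payoff game with $2dn$ vertices
(Section~\ref{sec:threshold}). Its weights are bounded on one side by $\O(n^{d-2}W)$.
\end{enumerate}
The value bound then follows by dichotomic search, as in~\cite{BCDGR11,CHS17}.

\head{Related works.}
Registers that hold the most significant priority since their last reset come from
Lehtinen's register games~\cite{Leh18}. The construction closest to ours is the separating
automaton of Anand et al.~\cite{AFGLO21} (see also~\cite{CFGO22}). It resets one such register
whenever a mean-payoff automaton rejects, and passes the content to an automaton for parity.
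We leave the resets to player~2 and turn the content into a weight, using the classical
encoding of priorities by rapidly growing weights~\cite{Jur98}. Our use of increasingly rare
resets corresponds to the increasingly long mean-payoff phases in~\cite{CHJ05,BMOU11}.

The algorithms of Daviaud, Jurdzi\'nski and Lazi\'c~\cite{DJL18} and of~\cite{AFGLO21} are
pseudo-quasi-polynomial, and so improve on~\cite{CHS17} for large $d$. Their bounds are at
least $n^2mW$, however, and do not give the theorem for $d=2$. A recent
preprint~\cite{OAI26} solves mean-payoff parity games by an attractor recursion with
quasi-polynomially many calls to a mean-payoff solver. Our reduction makes one call; we are
not aware of an earlier polynomial-time reduction.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
 & Proof in~\cite{CHS17} & This proof\\
\hline
MP-B\"uchi & attractor loop, decremental lifting & one mean-payoff game,\\
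MP-coB\"uchi & second attractor loop, lifting with doubling & solved by lifting\\
MP-parity & recursion down to these two cases & with doubling\\
\hline
\end{tabular}
\caption{Ingredients of the $\O(n^{d-1}mW)$ bound (MP stands for mean-payoff).}
\label{tab:compare}
\end{table}

\section{Preliminaries}

\noindent\emph{Game graphs, plays and strategies.}
A game graph $\Gamma=(V,E,\langle V_1,V_2\rangle)$ is a finite directed graph without sinks,
in which player~$i$ owns the vertices of $V_i$. A play is an infinite path
$\rho=v_0v_1\dots$. A strategy of player~$i$ picks a successor after each finite path ending in
$V_i$. It is memoryless if the choice depends on the last vertex only. For a memoryless
strategy $\sigma$, the graph $\Gamma^\sigma$ retains the edges chosen by $\sigma$ and all edges
of the other player. If each vertex of $X\subseteq V$ has a successor in $X$, then $X$ induces a
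subgame $\Gamma\restr X$. Paths may repeat vertices, whereas \emph{cycles are always simple}.

\head{Objectives and values.}
Edges have weights $w\colon E\to\mathbb Z$ and vertices have priorities
$p\colon V\to\mathbb N$. The weight of a finite path is the sum of its edge weights, and
\[
\MP(\rho)=\liminf_{t\to\infty}\frac1t\sum_{i<t}w(v_i,v_{i+1}).
\]
A play satisfies \emph{parity} if the least priority occurring infinitely often is even. The
\emph{winning set} of an objective consists of the vertices from which player~1 can enforce
it. We write $\Win(\nu)$ for the winning set of ``parity and $\MP\ge\nu$''. The value of $v$ is
$\val(v)=\sup\{\nu\in\mathbb Q\mid v\in\Win(\nu)\}$, where $\sup\emptyset=-\infty$.

\head{Mean-payoff games.}
In a mean-payoff game the objective is just $\MP\ge0$. Call $X\subseteq V$ a \emph{dominion}
if player~1 has a memoryless strategy $\sigma$ such that, in $\Gamma^\sigma$, no edge leaves
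$X$ and no cycle in $X$ is negative. Every finite path splits into cycles and a simple path.
Hence the weights of the paths of $\Gamma^\sigma$ in $X$ are bounded from below, and $X$ is
contained in the winning set. We use memoryless determinacy in the following form.

\begin{fact}[\cite{EM79,BSV04}]\label{fact:det}
The winning set $Z$ of a mean-payoff game is a dominion. Moreover, player~2 has a memoryless
strategy $\tau$ such that, in $\Gamma^\tau$, no edge leaves $V\setminus Z$, all cycles in
$V\setminus Z$ are negative, and all plays in $V\setminus Z$ have negative mean payoff.
\end{fact}

\head{Attractors.}
The set $\attr_1(X)$ of vertices from which player~1 can force a visit to $X$ is computable in
linear time. Its complement induces a subgame, and player~1 has no edge out of that
complement. All our objectives are independent of finite prefixes, so the following standard
lemma applies to them.

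\begin{lemma}\label{lem:sub}
Let $Z$ be the winning set of a prefix-independent objective.
\begin{enumerate}
\item[(a)] If $X\subseteq Z$ and $A=\attr_1(X)$, then $A\subseteq Z$, and the winning set of
$\Gamma\restr(V\setminus A)$ is $Z\setminus A$.
\item[(b)] Plays that follow a winning strategy stay in $Z$. In particular, $Z$ induces a
subgame, and player~2 has no edge out of $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) From $A$, player~1 reaches $X$ and then wins. A strategy that wins in $\Gamma$ also wins in
the subgame, where only player~2 has lost edges. Conversely, she can follow a winning
strategy of the subgame in $\Gamma$, and if the play enters $A$ she wins from there.
(b) After any prefix consistent with a winning strategy, the rest of that strategy wins from
the current vertex.
\end{proof}

\head{Relevant parameters.}
The input has $n\ge2$ vertices, $m\ge n$ edges, $d\ge2$ priorities, and weights in $[-W,W]$ for
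an integer $W\ge1$. (If only one priority occurs, we add an unused one.) Only thresholds in
$[-W,W]$ matter. An integer threshold $\nu$ is made zero by passing to the weights $w-\nu$,
which at most doubles $W$. A fractional threshold $y/z$ is made zero by passing to $zw-y$. As
in~\cite[Section~5]{CHS17}, this rescaling replaces $W$ by $\O(zW)$ in the running time.

\section{One-Sided Algorithm for Threshold Mean-Payoff Games}\label{sec:onesided}

In this section $\Gamma$ is a mean-payoff game and $U\ge1$ is an integer such that
\begin{equation}\label{eq:onesided}
\text{all weights are at least $-U$,\qquad or\qquad all weights are at most $U$.}
\end{equation}

\head{Key idea.}
In a strongly connected graph without negative cycles, a path cannot lose more than the way
back gains. So either bound in~\eqref{eq:onesided} limits the loss along a path.

\head{Progress measures.}
We recall the lifting procedure of~\cite{BCDGR11}. Fix an integer cap $c\ge1$ and consider
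functions $f\colon V\to\{0,1,\dots,c,\infty\}$. An edge $(v,u)$ is \emph{satisfied} if
$f(v)\ge f(u)-w(v,u)$, which always holds when $f(v)=\infty$. A vertex of player~1 is
\emph{consistent} if some outgoing edge is satisfied, and a vertex of player~2 if all are. If
every vertex is consistent, $f$ is a \emph{progress measure}.

Start from $f=0$. While some vertex is inconsistent, raise its value by one step, where the
step after $c$ is $\infty$. Let $D(c)$ be the set of vertices whose final value is finite. If we
store the number of satisfied outgoing edges of each vertex, raising $v$ takes time
proportional to its degree. Each vertex is raised at most $c+1$ times, so $D(c)$ is computed
in time $\O(cm)$.

Throughout the procedure, $f\le g$ for every progress measure $g$ with cap $c$. Indeed, if
$f\le g$ and $f(v)=g(v)$, then every edge out of $v$ satisfied by $g$ is satisfied by $f$, so
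$v$ is not raised.

\begin{lemma}\label{lem:cap}
The set $D(c)$ is a dominion. If there is a non-empty dominion $X$ with $|X|\,U\le c$, then
$D(c)\ne\emptyset$.
\end{lemma}
\begin{proof}
Let player~1 choose satisfied edges. A satisfied edge cannot leave $D(c)$, and summing the
inequalities along a cycle of satisfied edges in $D(c)$ shows that it is non-negative. So
$D(c)$ is a dominion.

Now let $\sigma$ witness that $X$ is a dominion, and let $C\subseteq X$ be a strongly connected
component of $\Gamma^\sigma$ that no edge leaves. We claim that every path of $\Gamma^\sigma$ in
$C$ has weight at least $-|C|U$. If all weights are at least $-U$, delete cycles from the path.
This does not increase its weight and leaves fewer than $|C|$ edges. If all weights are at
most $U$, return to the start of the path by a simple path, which has weight at most $|C|U$.
The resulting closed path splits into cycles and is therefore non-negative. This proves the
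claim.

For $v\in C$, let $-g(v)$ be the least weight of a path of $\Gamma^\sigma$ from $v$, the empty
path included. Put $g=\infty$ outside $C$. Then $0\le g\le c$ on $C$, and $g$ satisfies all
edges of $\Gamma^\sigma$ in $C$. Thus $g$ is a progress measure, and $f\le g$ gives
$C\subseteq D(c)$.
\end{proof}

\head{Algorithm.}
Repeat the following steps in the current subgame, which inherits~\eqref{eq:onesided}.
\begin{enumerate}
\item Compute $D(c)$ for $c=U,2U,4U,\dots$ until $D(c)\ne\emptyset$ or $c\ge nU$.
\item If $D(c)\neq\emptyset$, remove $\attr_1(D(c))$. Otherwise stop and output all vertices
removed so far.
\end{enumerate}

\head{Correctness.}
Each $D(c)$ is a dominion of the current subgame. By Lemma~\ref{lem:sub}(a), the removed
vertices are winning and their removal changes no other winner. At the end, $D(c)=\emptyset$
for some $c\ge nU$. By Lemma~\ref{lem:cap} no non-empty dominion remains, so by
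Fact~\ref{fact:det} no winning vertex remains.

\head{Running time.}
An iteration whose last cap is $c$ takes time $\O(cm)$. Suppose it finds $X=D(c)\neq\emptyset$.
Then $c=U$ or $D(c/2)=\emptyset$, and since $X$ is a dominion, Lemma~\ref{lem:cap} gives
$c\le2|X|U$. The sets $X$ of different iterations are disjoint, and the final iteration has
$c<2nU$. Summing over the iterations proves the following theorem.

\begin{theorem}\label{thm:onesided}
The winning set of a mean-payoff game that satisfies~\eqref{eq:onesided} can be computed in
time $\O(nmU)$, counting additions and comparisons at unit cost.
\end{theorem}

\section{Threshold Mean-Payoff Parity Games}\label{sec:threshold}

We now compute $\Win(0)$ in a mean-payoff parity game $\Gamma$. Let $q_1<\dots<q_d$ be its
priorities. A vertex $v$ of priority $q_k$ has \emph{rank} $r(v)=k$, and $n_k$ is the number of
vertices of rank $k$.

\head{Key idea.}
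A register holds the least rank seen since it was last reset. Player~2 decides when to reset.
A reset gives player~1 a large gain if the stored priority is even, and a large loss if it is
odd. By resetting infinitely often, player~2 challenges the parity condition. By ceasing to
reset, he challenges the mean payoff.

\head{The register game.}
Define
\[
M_d=W,\qquad M_{d-1}=(dn+1)W,\qquad M_{k-1}=(n_k+1)M_k\quad(1<k<d).
\]
Unfolding the definition gives
\begin{equation}\label{eq:dominate}
M_k=(dn+1)W+\sum_{k<j<d}n_jM_j\qquad(1\le k<d).
\end{equation}
The mean-payoff game $R$ has two vertices for every $v\in V$ and every register content
$k\in\{1,\dots,d\}$. The vertex $(v,k)$ belongs to the owner of $v$, and the vertex $[v,k]$
belongs to player~2. There are three kinds of edges:
\begin{center}
\begin{tabular}{llll}
\emph{move} & $(v,k)\to[u,\min(k,r(u))]$ & for $(v,u)\in E$, & of weight $w(v,u)$;\\
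\emph{keep} & $[u,k]\to(u,k)$ & for all $k$, & of weight $0$;\\
\emph{$k$-reset} & $[u,k]\to(u,d)$ & for $k<d$, & of weight $(-1)^{q_k}M_k$.
\end{tabular}
\end{center}
We make one exception. If $q_d$ is odd, the moves out of the vertices $(v,d)$ are
\emph{penalized}: they have weight $-W$. (Treating rank $d$ without resets saves a factor $n$
in the weights.)

A play $\rho=v_0v_1\dots$ of $\Gamma$, together with a decision to keep or reset after each
move, determines a play $\pi$ of $R$ from $(v_0,d)$. We say that $\pi$ \emph{lies over} $\rho$.

\head{Algorithm.}
Build $R$, solve it by Theorem~\ref{thm:onesided}, and output all $v$ such that $(v,d)$ is
winning.

\head{Correctness.}
We first show that the resets encode the parity condition.

\begin{lemma}\label{lem:sign}
\begin{enumerate}
\item[(a)] Suppose a cycle of $R$ contains a $k$-reset and no $j$-reset with $j<k$. Then it is
positive if $q_k$ is even, and negative if $q_k$ is odd.
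\item[(b)] Suppose $\pi$ lies over $\rho$ and has infinitely many resets. Then the edges of
$\pi$ contain a cycle that is positive if $\rho$ satisfies parity, and negative otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
The resets cut the cycle, or the play, into blocks. A block ends with a $j$-reset exactly
when $j$ is the least rank entered by its moves.

(a) A block that ends with a $j$-reset visits a vertex $[u,j]$ with $r(u)=j$. The cycle is
simple, so it has at most $n_j$ such blocks. It also has at most $dn$ moves, each of absolute
weight at most $W$. By~\eqref{eq:dominate}, the edges other than the $k$-resets have total
absolute weight less than $M_k$. Hence the $k$-resets determine the sign.

(b) Let $k$ be the least rank that occurs infinitely often in $\rho$. Then $\pi$ has infinitely
many $k$-resets, and finitely many $j$-resets with $j<k$. Choose a $k$-reset edge that $\pi$
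uses infinitely often. Two sufficiently late uses of it delimit a closed path without
$j$-resets for $j<k$. This path contains a cycle through the chosen edge, and (a) applies.
\end{proof}

\begin{lemma}\label{lem:reduction}
A vertex $v_0$ belongs to $\Win(0)$ if and only if $(v_0,d)$ is winning in $R$.
\end{lemma}
\begin{proof}
Let $\sigma$ and $\tau$ be the memoryless strategies of players~1 and~2 in $R$ given by
Fact~\ref{fact:det}.

\emph{Suppose that $(v_0,d)$ is winning.}
While a play $\rho$ unfolds in $\Gamma$, player~1 maintains a play $\pi$ over it and moves
according to $\sigma$. She takes the reset decisions herself: she resets after the $t$-th move
exactly when $t$ is a perfect square and the register is less than $d$. Then $\pi$ is a play
of $R^\sigma$ inside the winning set. So its edges contain no negative cycle, and all its
prefixes have weight at least $-B$ for some constant $B$.

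No move weighs more than the corresponding edge of $\Gamma$, and the first $t$ moves are
accompanied by at most $\sqrt t$ resets. Therefore
\[
\sum_{i<t}w(v_i,v_{i+1})\ \ge\ -B-M_1\sqrt t ,
\]
and $\MP(\rho)\ge0$. If $\pi$ has infinitely many resets, then $\rho$ satisfies parity by
Lemma~\ref{lem:sign}(b). Otherwise the register is eventually constant, because only resets
increase it. The constant is $d$, or she would reset again. So $\rho$ eventually sees only the
priority $q_d$. This priority is even, since otherwise all late moves would be penalized and
the prefix weights of $\pi$ would tend to $-\infty$.

\emph{Suppose that $(v_0,d)$ is not winning.}
Now player~2 maintains $\pi$, using $\tau$ both for his moves and for the reset decisions.
Whatever player~1 does, all cycles formed by edges of $\pi$ are negative, and $\MP(\pi)<0$. If
$\pi$ has infinitely many resets, then $\rho$ violates parity by Lemma~\ref{lem:sign}(b).
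Otherwise the register is eventually a constant $k$. If $k=d$ and $q_d$ is odd, then $\rho$
eventually sees only $q_d$ and again violates parity. If not, $\pi$ eventually alternates
between edges of weight $0$ and moves that carry the weights of $\rho$. Then
$\MP(\rho)=2\,\MP(\pi)<0$.
\end{proof}

\head{Running time.}
The game $R$ has $2dn$ vertices and at most $3dm$ edges. Its $1$-resets all have the same
sign, and every other weight has absolute value at most $M_2$. So~\eqref{eq:onesided} holds
with $U=M_2$, and the algorithm takes time $\O(d^2nmM_2)$.

We have $M_2=W$ for $d=2$, and $M_2=(3n+1)W$ for $d=3$. In both cases the time is
$\O(n^{d-1}mW)$. For $d\ge4$ we use $\sum_j(n_j+1)=n+d\le2n$ and the inequality of arithmetic
and geometric means:
\[
M_2=(dn+1)\,W\prod_{j=3}^{d-1}(n_j+1)\ \le\ 2dnW\Bigl(\frac{2n}{d-3}\Bigr)^{d-3}.
\]
The time is thus $\O(n^{d-1}mW)$ multiplied by $d^3\,(2/(d-3))^{d-3}$, and this factor is
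bounded by an absolute constant. Long numbers do not change the bound. They occupy $\O(d)$
words of $\O(\log(nW))$ bits, and a further factor $d$ is absorbed in the same way. We have
proved the main theorem.

\begin{theorem}\label{thm:threshold}
For every $d\ge2$, the threshold problem for mean-payoff parity games with at most $d$
priorities can be solved in time $\O(n^{d-1}mW)$. In particular, it can be solved in time
$\O(nmW)$ for mean-payoff B\"uchi and mean-payoff coB\"uchi games.
\end{theorem}

\begin{remark}\label{rem:poly}
The weights of $R$ have $\O(d\log n+\log W)$ bits. Hence Lemma~\ref{lem:reduction} is a
polynomial-time many-one reduction to mean-payoff games, even when $d$ is unbounded and the
weights are written in binary.
\end{remark}

\section{Optimal Values for Mean-Payoff Parity Games}\label{sec:value}

\noindent\emph{Range of values.}
Let $s_1<\dots<s_\ell$ be the elements of
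\[
S=\{\,y/z\mid y,z\in\mathbb Z,\ 1\le z\le n,\ |y|\le zW\,\}.
\]
Then $\ell=\O(n^2W)$, and $S$ contains the average weight of every cycle of $\Gamma$. Put
$Z_i=\Win(s_i)$ for $1\le i\le\ell$. Put also $s_0=-\infty$, $Z_0=V$ and
$Z_{\ell+1}=\emptyset$, so that $Z_0\supseteq Z_1\supseteq\dots\supseteq Z_{\ell+1}$. The next
lemma is known from~\cite{CHJ05}; the register game gives a short proof.

\begin{lemma}\label{lem:range}
For $0\le i\le\ell$, every vertex of $Z_i\setminus Z_{i+1}$ has value $s_i$.
\end{lemma}
\begin{proof}
For $\nu>W$ the set $\Win(\nu)$ is empty. It therefore suffices to show that
$\Win(\nu)=\Win(s)$ whenever $\nu\le W$ is rational and $s$ is the least element of $S$ with
$s\ge\nu$. Make each of the two thresholds zero and form the two register games. They have
the same graph, and we claim that they have the same negative cycles.

A cycle with a reset has the same sign in both games by Lemma~\ref{lem:sign}(a). On a cycle
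without resets the register is constant. If its moves are penalized, it is negative in both
games. Otherwise it is a copy of a cycle of $\Gamma$, and it is negative exactly when the
average weight of that cycle is below the threshold. This average lies in $S$, so it is below
$\nu$ exactly when it is below $s$. The two games thus have the same dominions, and
Fact~\ref{fact:det} and Lemma~\ref{lem:reduction} give $\Win(\nu)=\Win(s)$.
\end{proof}

\head{Dichotomic search.}
The procedure $\mathit{Search}(X,i,j)$ receives the set $X=Z_i\setminus Z_j$. The first call is
$\mathit{Search}(V,0,\ell+1)$.
\begin{enumerate}
\item If $X=\emptyset$ or $j=i+1$, give all vertices of $X$ the value $s_i$ and return.
\item Let $h=\lfloor(i+j)/2\rfloor$. Compute the winning set $A$ of $\Gamma\restr X$ for the
threshold $s_h$.
\item Call $\mathit{Search}(A,h,j)$ and $\mathit{Search}(X\setminus A,i,h)$.
\end{enumerate}

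\head{Correctness.}
Step~1 is justified by Lemma~\ref{lem:range}. The following lemma shows that both calls in
step~3 receive the right sets.

\begin{lemma}
For $i<h<j$, the set $Z_i\setminus Z_j$ induces a subgame, and the winning set of this subgame
for the threshold $s_h$ is $Z_h\setminus Z_j$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sub}(b), $Z_i$ induces a subgame that player~2 cannot leave, and winning
strategies for thresholds above $s_i$ stay inside it. (For $i=0$ this is trivial.) So these
thresholds have the same winning sets in $\Gamma\restr Z_i$ as in $\Gamma$. In particular,
$Z_j$ is empty or a winning set of $\Gamma\restr Z_i$, and hence is its own attractor there.
Now apply Lemma~\ref{lem:sub}(a) in $\Gamma\restr Z_i$ to the threshold $s_h$ and the set
$Z_j\subseteq Z_h$.
\end{proof}

\head{Running time.}
Listing and sorting $S$ takes time $\O(n^2W\log(nW))$. Rescaling for a threshold in $S$ gives
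weights of absolute value at most $2nW$. By Theorem~\ref{thm:threshold}, a call on a subgame
with $m'$ edges therefore spends time $\O(n^dm'W)$ in step~2. The subgames at any one depth
of the search are disjoint, so together they cost $\O(n^dmW)$. The depth is $\O(\log(nW))$,
which gives the second bound.

\begin{theorem}\label{thm:value}
For every $d\ge2$, all values of a mean-payoff parity game with at most $d$ priorities can be
computed in time $\O(n^dmW\log(nW))$.
\end{theorem}

\section{Conclusion}

One register, reset by the opponent, turns a mean-payoff parity game into a mean-payoff game.
Together with a one-sided analysis of lifting, this yields the bounds of~\cite{CHS17} for all
numbers of priorities at once. By Remark~\ref{rem:poly}, any other mean-payoff algorithm can
be run on the register game as well. In particular, the polynomial-time algorithms for
mean-payoff games announced in recent preprints (see~\cite{Com26}), on which our proofs do
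not depend, would solve the threshold problem for mean-payoff parity games in polynomial
time.

\begin{thebibliography}{99}

\bibitem{AFGLO21}
A.~Anand, N.~Fijalkow, A.~Goubault-Larrecq, J.~Leroux, and P.~Ohlmann.
New algorithms for combinations of objectives using separating automata.
In \emph{GandALF}, 2021. arXiv:2109.08322.

\bibitem{BSV04}
H.~Bj\"orklund, S.~Sandberg, and S.~Vorobyov.
Memoryless determinacy of parity and mean payoff games: a simple proof.
\emph{Theoretical Computer Science}, 310:365--378, 2004.

\bibitem{BMOU11}
P.~Bouyer, N.~Markey, J.~Olschewski, and M.~Ummels.
Measuring permissiveness in parity games: mean-payoff parity games revisited.
In \emph{ATVA}, 2011. arXiv:1102.3615.

\bibitem{BCDGR11}
L.~Brim, J.~Chaloupka, L.~Doyen, R.~Gentilini, and J.-F. Raskin.
Faster algorithms for mean-payoff games.
\emph{Formal Methods in System Design}, 38(2):97--118, 2011.

\bibitem{CD12}
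K.~Chatterjee and L.~Doyen.
Energy parity games.
\emph{Theoretical Computer Science}, 458:49--60, 2012.

\bibitem{CHS17}
K.~Chatterjee, M.~Henzinger, and A.~Svozil.
Faster algorithms for mean-payoff parity games.
In \emph{MFCS}, LIPIcs 83, article 39, 2017. arXiv:1706.06139.

\bibitem{CHJ05}
K.~Chatterjee, T.~A. Henzinger, and M.~Jurdzi\'nski.
Mean-payoff parity games.
In \emph{LICS}, 2005.

\bibitem{CFGO22}
T.~Colcombet, N.~Fijalkow, P.~Gawrychowski, and P.~Ohlmann.
The theory of universal graphs for infinite duration games.
\emph{Logical Methods in Computer Science}, 18(3), 2022.

\bibitem{Com26}
C.~Comin.
Explicit strongly polynomial bounds for mean-payoff and parity games.
Preprint, arXiv:2612.09645, 2026.

\bibitem{DJL18}
L.~Daviaud, M.~Jurdzi\'nski, and R.~Lazi\'c.
A pseudo-quasi-polynomial algorithm for mean-payoff parity games.
In \emph{LICS}, pages 325--334, 2018.

\bibitem{EM79}
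A.~Ehrenfeucht and J.~Mycielski.
Positional strategies for mean payoff games.
\emph{International Journal of Game Theory}, 8:109--113, 1979.

\bibitem{Jur98}
M.~Jurdzi\'nski.
Deciding the winner in parity games is in UP $\cap$ co-UP.
\emph{Information Processing Letters}, 68(3):119--124, 1998.

\bibitem{Leh18}
K.~Lehtinen.
A modal $\mu$ perspective on solving parity games in quasi-polynomial time.
In \emph{LICS}, 2018.

\bibitem{OAI26}
OpenAI.
Mean-payoff parity games in quasipolynomial time.
Preprint, \texttt{github.com/openai/math}, October 2026.

\end{thebibliography}
\end{document}
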